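# The sharp singularity threshold for a semilinear wave equation with data on a light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Yang solved the characteristic problem for $\square\phi=C_0\phi^3+C_1^\mu\phi\,\partial_\mu\phi$ in $\mathbb R^{1+3}$ for data of size $v^{\delta-1}$, $\delta>0$, at the vertex of the cone. We show that for $C_1\ne0$ the threshold is $1/(v\log(1/v))$. Their weight $v^{1-2\delta}$ can be replaced by $v\log^p(1/v)$ if and only if $p\ge2$, and three derivatives of the data suffice instead of five. At the threshold we give a criterion with sharp constants for existence and nonexistence, without symmetry assumptions. For $C_1=0$ we reach the scale-invariant endpoint $\delta=0$.

## 1. Introduction

Put $r=|x|$, $\omega=x/r$, $u=(t-r)/2$, $v=(t+r)/2$ and $P=\partial_t^2-\Delta$. We study real solutions of
$$P\phi=b\cdot\partial(\phi^2)+\kappa\phi^3,\qquad \phi|_{u=0}=\varphi(v,\omega),\quad 0<v\le1. \tag{1.1}$$
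Here $b\cdot\partial=b^\mu\partial_\mu$, and $b\in\mathbb R^4$, $\kappa\in\mathbb R$ are constants. This is the equation of the abstract, with $b=-C_1/2$ and $\kappa=-C_0$. We write $\Omega$ for the rotation fields.

### Earlier results

For data regular at the vertex, local existence goes back to Cagnac [3]; see Rendall [11] for two intersecting null hypersurfaces. The best result we know for singular data is due to Dai and Yang [4, Theorem 1.1]. They assume, for some $\delta>0$, that
$$\sum_{j\le2,\ j+|\alpha|\le5}\int_0^1\!\!\int_{S^2}v^{1-2\delta}|(v\partial_v)^j\Omega^\alpha\varphi|^2\,d\omega\,dv<\infty. \tag{1.2}$$
They obtain a solution in $\{0\le u\le\varepsilon,\ v\le1\}$ with $|\phi|\lesssim v^{\delta-1}$, unique in a weighted energy class. The later work of Kadar and Kehrberger [8] treats a different problem, in the region between the past and future cones of a singular point.

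### New results

Let $D_{\varepsilon,V}=\{0\le u<\varepsilon,\ 0<v\le V\}$. A *solution* on $D_{\varepsilon,V}$ is a continuous function that equals $\varphi$ on $u=0$ and satisfies the equation in distributions in the interior. It is *admissible* if
$$\limsup_{t\to0}\ t\sup_x|\phi(t,x)|<\epsilon_0,$$
where $\epsilon_0=\epsilon_0(b,\kappa)>0$ is fixed in Section 3. This condition is scale invariant, and the solutions of [4] satisfy it.

We call $\varphi$ *solvable* if it has an admissible solution on some $D_{\varepsilon,1}$. We call it *obstructed* if it has no admissible solution on any $D_{\varepsilon,V}$. Put
$$\ell(s)=5+\log\frac1s,\qquad \mathcal N_p(\varphi)^2=\sum_{j\le2,\ j+|\alpha|\le3}\int_0^1\!\!\int_{S^2}v\,\ell(v)^p\,|(v\partial_v)^j\Omega^\alpha\varphi|^2\,d\omega\,dv .$$

**Theorem 1 (the optimal weight).**

1. If $\mathcal N_2(\varphi)<\infty$, then $\varphi$ is solvable and the admissible solution is unique. If $b=0$, then $\mathcal N_0(\varphi)<\infty$ suffices.
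2. Let $b\neq0$, let $\kappa$ be arbitrary, and let $p<2$. There are obstructed radial data, smooth on $(0,1]$, with $\mathcal N_p(\varphi)$ arbitrarily small. This remains true with any fixed number of derivatives in the norm.
3. If $b\cdot\partial=\partial_t$ and $\kappa=0$, these data can be chosen so that no solution with $t|\phi|$ bounded exists on any $D_{\varepsilon,V}$.

In particular, the theorem of [4] is false at $\delta=0$.

Theorem 1 comes from a finer result. Put $\psi=v\varphi$ and
$$a(s)^2=\sum_{j\le2,\ j+|\alpha|\le3}\int_{s/2}^s\int_{S^2}|(v\partial_v)^j\Omega^\alpha\psi|^2\,d\omega\,\frac{dv}v .$$
We always assume that $a$ is bounded and that $a(s)\to0$ as $s\to0$. Let $\phi_{\rm lin}$ be the admissible solution of $P\phi=0$ with data $\varphi$, constructed in Section 3. Define
$$R(u,\omega)=(r\phi_{\rm lin})|_{v=1}-\psi(1,\omega),\qquad c(\omega)=b\cdot\partial u=\tfrac12(b^0-b^i\omega_i).$$
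The function $R$ plays the role of a radiation field. For radial data $r\phi_{\rm lin}=\psi(v)-\psi(u)$, so $R=-\psi(u)$. Finally put
$$J(u,V,\omega)=c(\omega)R(u,\omega)\int_u^V\exp\Big(2c(\omega)\int_u^v\varphi(v',\omega)\,dv'\Big)\frac{dv}v,$$
$$\Lambda=\sup_{0<\theta<1}\ \limsup_{u\to0}\ \max_\omega J(u,u^\theta,\omega),\qquad A=\limsup_{v\to0}\ \ell(v)\max_\omega c(\omega)\psi(v,\omega).$$

**Theorem 2 (the criterion).**

1. On each $D_{\varepsilon,V}$ there is at most one admissible solution.
2. If $b=0$, then $\varphi$ is solvable.
3. If $a=O(1/\ell)$, $A<\frac12$ and $\Lambda<1$, then $\varphi$ is solvable, and $|\phi|\lesssim 1/(t\ell(t))$.
4. If $a=O(1/\ell)$ and $\Lambda>1$, then $\varphi$ is obstructed.

The constant in $a=O(1/\ell)$ is arbitrary. In part 3 the solution has the form $\Phi+w$, where $\Phi$ is an explicit extension of the data and $w$ lies in the weighted Sobolev space $X$ of Section 2.

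**Theorem 3 (optimal constants).** Let $b\cdot\partial=\partial_t$ and let $\kappa$ be arbitrary.

1. Radial data with $a=O(1/\ell)$ and $\limsup_{v\to0}v\ell(v)|\varphi|<2/3$ are solvable. The number $2/3$ cannot be increased.
2. The datum $\varphi=\beta/(v\ell(v))$ is solvable for every real $\beta<1$ and obstructed for every $\beta>1$.

For $\beta>1$ this last datum has $\Lambda=0$ and $A=\beta/2$. So the number $\frac12$ in Theorem 2 is also optimal.

We do not decide the case $\Lambda=1$, or the general case $A\ge\frac12$, $\Lambda<1$. The proof uses the divergence form of the quadratic term, so we make no claim about the Maxwell–Klein–Gordon application in [4].

### Method

Near the cone, $y=r\phi-\psi(v,\omega)$ approximately solves the Riccati equation
$$v\partial_vy=c\,(2\psi y+y^2),$$
with initial value $R(u,\omega)$ at $v\approx u$. Its solution blows up when $J$ reaches $1$. Thus $\Lambda$ is an analogue of the John–Hörmander lifespan constant [5, 7], applied to all scales at once.

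We use Klainerman's vector fields [9] and Alinhac's ghost weight [2]. As in Lindblad [10], we exploit $2\phi\,\partial\phi=\partial(\phi^2)$. The proof of Theorem 1(3) adapts John's argument with spherical means [6].

## 2. Linear and product estimates

Implicit constants may depend on $b$, $\kappa$, the data and fixed exponents. They never depend on $\varepsilon$, $\lambda$ or $t$.

Extend $\psi$ to $(0,2]$ by a bounded extension operator. We work in $t<2$. Functions on $\Gamma=\{u\ge0\}$ are extended by zero. Write
$$\|f\|_{t,\lambda}=\|f(t,\cdot)\|_{L^2(\{u<\lambda\})},\qquad \lambda_t=\min(\lambda,t).$$
Let $Z$ range over the rotations, the scaling field $S=u\partial_u+v\partial_v$, and the boosts
$$t\partial_i+x_i\partial_t=\omega_i(v\partial_v-u\partial_u)+\tfrac tr\nabla^\omega_i .$$
We write $Z^{\le k}f$ for the collection of $Z^\alpha f$ with $|\alpha|\le k$. These fields commute with extension by zero whenever the functions and their derivatives are locally integrable up to $\partial\Gamma$. To see this, cut off by a function of $(t^2-r^2)/\epsilon$; such a cutoff has bounded $Z$-derivatives.

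An *envelope* is a positive nondecreasing function $m\ge a$ on $(0,2]$ such that $s^{-1/4}m(s)$ is nonincreasing. One envelope is
$$m_0(s)=s^{1/4}+\sup_{s'}a(s')\min\{1,(s/s')^{1/4}\}.$$
It tends to $0$ as $s\to0$, and it is $o(1/\ell)$ if $a=o(1/\ell)$. If $a=O(1/\ell)$, a multiple of $1/\ell$ is also an envelope.

For any envelope,
$$|\psi|+|v\partial_v\psi|+|\Omega\psi|\lesssim m(v). \tag{2.1}$$
Indeed, on a rescaled dyadic interval $\psi$ and $\Omega\psi$ lie in $H^2\subset L^\infty$, while $\partial_v\psi$ lies in $H^1_vH^1_\omega\cap L^2_vH^2_\omega\subset C_vH^{3/2}_\omega\subset L^\infty$.

Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. In the interior of $\Gamma$ define
$$\Phi=r^{-1}\chi(u/v)\psi(v,\omega),\qquad f_0=-P\Phi,\qquad f_1=b\cdot\partial(\Phi^2).$$
Then
$$|Z^{\le1}\Phi|\lesssim \frac{m(t)}t,\qquad |f_1|\lesssim\frac{m(t)^2}{t^3},\qquad\int_{t/2}^t\|Z^{\le2}\Phi\|_{s,\lambda}^2\,ds\lesssim t\lambda_tm(t)^2. \tag{2.2}$$

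Let $E$ be convolution with the forward fundamental solution of $P$. For $F$ supported in $\Gamma$, $EF$ is the only solution of $Pw=F$ supported in $\Gamma$. By finite speed of propagation, this also holds on the past sets $\{u<\lambda,\ t<T,\ v<V\}$. The operator $E$ commutes with translations, rotations and boosts, and $SE=E(S+2)$. Put
$$\mathcal T=E\,b\cdot\partial,\qquad w_0=Ef_0,\qquad w_1=Ef_1 .$$

**Lemma 2.1.** For $G^\mu,f$ supported in $\Gamma$ and $k\le2$,
$$\|Z^{\le k}E(\partial_\mu G^\mu+f)\|_{t,\lambda}\le C\int_0^t\big(\|Z^{\le k}G\|_{s,\lambda}+\lambda_s\|Z^{\le k}f\|_{s,\lambda}\big)ds \tag{2.3}$$
with an absolute constant $C$. For $k=0$, all norms may be restricted to $\{v<V\}$. Moreover,
$$\|Z^{\le2}w_0\|_{t,\lambda}+\|Z^{\le2}w_1\|_{t,\lambda}\lesssim\lambda_t^{1/2}m(\lambda_t). \tag{2.4}$$

*Proof.* Let $h\in C_c^\infty$ be supported in the slice of $\{u<\lambda\}$ at time $t$, with $\|h\|_{L^2}=1$. Put $\zeta(s)=|D|^{-1}\sin((t-s)|D|)h$ for $s\le t$. Then
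$$\langle EF(t),h\rangle=\int_0^t\!\!\int F\zeta\,dx\,ds,\qquad \zeta(t)=0,\qquad \|\partial\zeta(s)\|_{L^2}=1,$$
and $\zeta$ vanishes for $u\ge\lambda$.

We have $\|\zeta(s)\|_{L^2(r\le s)}\lesssim\lambda_s$. For $s\le4\lambda$ this is Hardy's inequality. For $s>4\lambda$ it is Poincaré's inequality in $r$ on $s-2\lambda<r<s$. One integration by parts now gives (2.3) for $k=0$. The commutation rules give $k=1,2$, and finite speed of propagation gives the restricted version.

For (2.4) we may assume, by approximation, that $\psi$ is smooth and vanishes near $0$. We have
$$f_0=-r^{-1}\partial_v\big(\psi\,\partial_u\chi(u/v)\big)+r^{-3}\chi(u/v)\Delta_\omega\psi .$$
On $u\le v/2$, each $Z$ is a combination of $u\partial_u$, $v\partial_v$ and $\Omega$ with coefficients smooth in $(u/v,\omega)$. Hence $Z^{\le2}f_0$ and $Z^{\le2}f_1$ are sums of terms
$$v^{-3}\chi_1(u/v,\omega)\,Y\psi_1,\qquad Y\in\{1,v\partial_v,\Omega\}.$$
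Here $\chi_1$ is smooth and vanishes for $u/v\ge\frac12$. The function $\psi_1$ is either one of the derivatives appearing in $a$, or a derivative of $\psi^2$ of order at most two. Summing over dyadic intervals gives, in both cases,
$$\int_{2u}^2\int_{S^2} v^{-2}|\psi_1|^2\,d\omega\,dv\lesssim m(u)^2/u .$$

On each cone $u=\text{const}>0$, up to time $t$,
$$\iint\big(|r\partial_v\zeta|^2+|\Omega\zeta|^2+|\zeta|^2\big)\,d\omega\,dv\lesssim1 .$$
The first two terms form the energy flux. The third follows from Hardy's inequality, since $\zeta(t)=0$. Integrate $Y$ by parts along each such cone and apply Cauchy–Schwarz. The pairing with $\zeta$ is then at most
$$C\int_0^{\lambda_t}u^{-1/2}m(u)\,du\lesssim\lambda_t^{1/2}m(\lambda_t).\qquad\square$$

### Cells

Fix $t$ and $\lambda$, and denote time by $s$. We cut $\{t/2<s<t,\ 0<u<\lambda\}$ into cells. Put $\lambda'=\lambda$ if $\lambda\le t/16$, and $\lambda'=t/32$ otherwise.

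The *thin cells* are $\{d/2<u<d\}$ for $d=2^{-j}\lambda'$, $j\ge0$, with coordinates $(s/t,u/d,\omega)$. If $\lambda>t/16$ there is one more cell, $\{t/32<u<\lambda\}$, with coordinates $(s,x)/t$; for it we put $d=\lambda_t$.

In these coordinates the cells and their time slices satisfy a uniform cone condition. The fields $Z$ and the coordinate derivatives are combinations of each other with uniformly smooth coefficients. A time slice $\Sigma$ of a cell has volume $|\Sigma|\approx t^2d$.

The three-dimensional embeddings $H^2\Subset L^\infty$ and $H^1\subset L^4$ (see [1]) give, for $\eta>0$ and $k\le2$,
$$\sup_\Sigma|f|\le|\Sigma|^{-1/2}\big(\eta\|Z^{\le2}f\|_{L^2(\Sigma)}+C_\eta\|f\|_{L^2(\Sigma)}\big), \tag{2.5}$$
$$\|Z^{\le k}(fg)\|_{L^2(\Sigma)}\lesssim|\Sigma|^{-1/2}\|Z^{\le2}f\|_{L^2(\Sigma)}\|Z^{\le k}g\|_{L^2(\Sigma)}. \tag{2.6}$$
Next apply the Gagliardo–Nirenberg inequality $\|\nabla f\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|f\|_{H^2}$ on each spacetime cell, and sum the squares. On $\{t/2<s<t,\ 0<u<\lambda\}$ this gives
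$$\|Z^{\le2}(fg)\|_{L^2}\lesssim\|f\|_{L^\infty}\|Z^{\le2}g\|_{L^2}+\|g\|_{L^\infty}\|Z^{\le2}f\|_{L^2}. \tag{2.7}$$
Finally, in the coordinates of a thin cell,
$$\|f\|_{C^{1/2}}\lesssim\sup_\Sigma|\Sigma|^{-1/2}\|Z^{\le2}f\|_{L^2(\Sigma)}. \tag{2.8}$$
Indeed, the right side controls $f$ in $L^\infty_sH^2$ and $\partial_sf$ in $L^\infty_sH^1$. Now use $H^2\subset C^{1/2}$ in space, and $\|g\|_{L^\infty}^2\lesssim\|g\|_{H^1}\|g\|_{H^2}$ for differences in time.

### Function spaces

Let $0<\varepsilon\le1$ and $0<\gamma<1$. Put
$$\tau=\frac{\ell(t)}{\ell(\lambda_t)}\in(0,1],\qquad \mu(\lambda,t)=\lambda_t^{1/2}\ell(\lambda_t)^{-1}\tau^{-\gamma}.$$
We use two Banach spaces of functions on $\{u<\varepsilon,\ t<2\}$ supported in $\Gamma$, with norms
$$\|w\|_{X^m}=\sup\frac{\|Z^{\le2}w\|_{t,\lambda}}{\lambda_t^{1/2}m(\lambda_t)},\qquad \|w\|_X=\sup\frac{\|Z^{\le2}w\|_{t,\lambda}}{\mu(\lambda,t)} .$$
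The suprema are over $0<\lambda\le\varepsilon$ and almost all $t<2$. By the argument for (2.8), elements of these spaces are continuous in the interior of $\Gamma$. By (2.5),
$$t|w|\lesssim m(u)\|w\|_{X^m},\qquad t|w|\lesssim\ell(u)^{\gamma-1}\ell(t)^{-\gamma}\|w\|_X. \tag{2.9}$$
Thus elements of $X$ and of $X^{m_0}$ vanish continuously on the cone away from the vertex.

Say that $g$ has *size* $M$ if, for all $t<2$ and $\lambda\le\varepsilon$,
$$|g|\le M\frac{m(t)}t,\qquad \int_{t/2}^t\|Z^{\le2}g\|^2_{s,\lambda}\,ds\le M^2t\lambda_tm(t)^2 .$$
The function $\Phi$ has size $O(1)$. An element of $X^m$ has size at most a constant times its norm. So does an element of $X$ when $m$ is a multiple of $1/\ell$.

**Lemma 2.2.** If $g_i$ has size $M_i$, then
$$\|Z^{\le2}E(g_1g_2g_3)\|_{t,\lambda}\lesssim M_1M_2M_3\,\lambda_t^{1/2}m(\lambda_t)^3 .$$

*Proof.* By (2.7), the interval $(s/2,s)$ contributes at most $CM_1M_2M_3\lambda_s^{3/2}s^{-1}m(s)^3$ to (2.3). Sum over dyadic $s\le t$, using $m(s)\le(s/\lambda)^{1/4}m(\lambda)$ when $s\ge\lambda$. $\square$

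## 3. Uniqueness and the case $b=0$

For $0\le\nu\le1$ consider the equation
$$w=\nu\big[w_0+w_1+\kappa E\big((\Phi+w)^3\big)\big]+\mathcal T(2\Phi w+w^2). \tag{3.1}$$
If $w\in X$ or $w\in X^{m_0}$ solves (3.1) with $\nu=1$, then $\Phi+w$ is an admissible solution, by (2.9).

Conversely, let $\phi$ be an admissible solution and put $w=\phi-\Phi$. In the interior of $\Gamma$,
$$Pw=b\cdot\partial(2\Phi w+w^2)+f_0+f_1+\kappa\phi^3. \tag{3.2}$$
We check that (3.2) also holds across $\partial\Gamma$.

Away from the vertex, multiply a test function by a cutoff in $u/\epsilon$. Since $du$ is null, the error terms are $O(\epsilon^{-1}|w|)$ and are supported where $u\approx\epsilon$. Their integrals tend to zero because $w$ vanishes continuously on the cone. At the vertex, use a cutoff in $t/\epsilon$. Since $|w|+|\Phi|\lesssim1/t$, the error is $O(\epsilon)$.

Hence $w$ solves (3.1) with $\nu=1$.

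*Proof of Theorem 2(1).* Two admissible solutions satisfy
$$\phi-\tilde\phi=\mathcal T(\phi^2-\tilde\phi^2)+\kappa E(\phi^3-\tilde\phi^3). \tag{3.3}$$
Fix $\varepsilon'<\varepsilon$, and let $n(t)$ be the $L^2$ norm of the difference on the time slice of $D_{\varepsilon',V}$. Take $\epsilon_0\le1$. For small $t$ we have $n(t)\lesssim t^{1/2}$, and (2.3) gives
$$n(t)\le C_{b,\kappa}\epsilon_0\int_0^tn(s)\frac{ds}s .$$
Choose $\epsilon_0$ with $4C_{b,\kappa}\epsilon_0\le1$. Taking the supremum of $t^{-1/2}n(t)$ shows that $n=0$ for small $t$. At later times both solutions are bounded, and Gronwall's inequality applies. $\square$

The same argument gives a bound needed later. If $a=O(1/\ell)$, every admissible solution satisfies
$$\|w(t)\|_{L^2}\lesssim t^{1/2}/\ell(t)\quad\text{for small }t. \tag{3.4}$$
Indeed, for small $t$ we have $|2\Phi+w|\le\epsilon_0/t$ and $|\phi|^3\le4|\Phi|^3+4\epsilon_0^2t^{-2}|w|$. By (3.1) and Lemma 2.1,
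$$\|w(t)\|_{L^2}\le \frac{Ct^{1/2}}{\ell(t)}+C_{b,\kappa}\epsilon_0\int_0^t\|w(s)\|_{L^2}\frac{ds}s .$$
We take $C_{b,\kappa}$ large enough for both uses. Estimating $\sup_{s\le t}s^{-1/2}\|w(s)\|_{L^2}$ gives (3.4).

*Proof of Theorem 2(2).* Take $m=m_0$. By (2.4) and Lemma 2.2, the map $w\mapsto w_0+\kappa E((\Phi+w)^3)$ is a contraction of the unit ball about $w_0$ in $X^m$ once $m(\varepsilon)$ is small. $\square$

In particular $\phi_{\rm lin}=\Phi+w_0$. For $u\le\frac14$ and any envelope $m$, it follows that
$$R=(rw_0)|_{v=1},\qquad |R(u,\omega)|\lesssim m(u). \tag{3.5}$$

## 4. The linearized equation

In Sections 4–6 we assume $a=O(1/\ell)$ and take $m$ to be a multiple of $1/\ell$. In this section we also assume $A<\frac12$. Fix
$$\max(2A,0)<\gamma_0<\gamma<\gamma_1<1 .$$
Then
$$2c\psi\le\gamma_0/\ell(v)+Cv. \tag{4.1}$$

**Proposition 4.1.** The linear map $w\mapsto\mathcal T(\Phi w)$ and the bilinear map $(p,w)\mapsto\mathcal T(pw)$ are bounded on $X$.

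For each $K$ there is a constant $C(K)$ such that the following holds for all sufficiently small $\varepsilon$. Let $w,p,g\in X$ and $\vartheta\in[0,1]$ satisfy
$$w=g+\vartheta\,\mathcal T\big((2\Phi+p)w\big).$$
Assume one of the conditions

* (i) $\|p\|_X\le K$;
* (ii) $p=w$ and $t|w|\le K\ell(u)^{\gamma_1-1}\ell(t)^{-\gamma_1}$.

Then $\|w\|_X\le C(K)\|g\|_X$.

*Proof.* For $N\ge1$ put $\mu_N=\mu\exp\big(N(1-\tau^{1-\gamma_1})\big)$, and define
$$|w|_k=\sup_{\lambda,t}\mu_N^{-1}\|Z^{\le k}w\|_{t,\lambda},\qquad [G]=\sup_{\lambda,t}\mu_N^{-1}\int_0^t\|G\|_{s,\lambda}\,ds .$$
By (2.3), $|E\partial G|_0\le C[G]$. Constants below are independent of $N$ unless marked otherwise.

*Step 1: two sums.* Fix $\lambda$ and omit it from the notation. Put
$$t_j=2^{-j}t,\qquad h(t)=\ell(\lambda_t)^{-1}\tau^{-\gamma_1},\qquad \delta_*=N^{-1}+\ell(\varepsilon)^{\gamma_1-1}.$$
We claim that
$$\sum_{j\ge0}\Big(\frac{\ell(t_j)}{\ell(t)}\Big)^{\gamma_0}\frac{\mu_N(t_j)}{\ell(t_j)}\le C\mu_N(t),\qquad \sum_{j\ge0}h(t_j)\mu_N(t_j)\le C\delta_*\mu_N(t). \tag{4.2}$$
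The function $\ell(t)^\gamma\mu_N(t)$ is nondecreasing. So the first sum is at most
$$\mu_N(t)\,\ell(t)^{\gamma-\gamma_0}\sum_j\ell(t_j)^{-1-\gamma+\gamma_0}\le C\mu_N(t).$$

In the second sum, the terms with $t_j<\lambda$ decay geometrically and contribute at most $C\mu_N(t)/\ell(\varepsilon)$. For the other terms, the values of $\tau$ are $\tau_j=\tau_0+j\log2/\ell(\lambda)$. After division by $\mu_N(t)$, these terms contribute at most
$$\frac1{\ell(\lambda)}\sum_j\tau_j^{-\gamma_1}\exp\big(-N(\tau_j^{1-\gamma_1}-\tau_0^{1-\gamma_1})\big)\le\ell(\lambda)^{\gamma_1-1}+\frac CN .$$
Here we bounded a decreasing sum by its first term plus an integral. This proves (4.2).

*Step 2: if $w=g+2\vartheta\mathcal T(\Phi w)$ and $|w|_0<\infty$, then $|w|_0\le C|g|_0$.*

Put $W=E(2\Phi w)$, so that $w=g+\vartheta\,b\cdot\partial W$. Let
$$\mathcal E(t)=\int_{u<\lambda}e^{-u/\lambda}\big(W_t^2+|\nabla W|^2\big)dx,\qquad \bar\partial_i=\partial_i+\omega_i\partial_t .$$
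For $t\le\lambda$, the usual energy inequality gives
$$\mathcal E(t)^{1/2}\le C\ell(\varepsilon)^{-1}\mu_N(t)|w|_0 .$$
For $t\ge\lambda$, multiply the equation for $W$ by $2e^{-u/\lambda}W_t$ and discard the nonnegative flux through $u=\lambda$. This gives
$$\mathcal E'+\frac1{2\lambda}\int_{u<\lambda}e^{-u/\lambda}|\bar\partial W|^2\le4\int_{u<\lambda}e^{-u/\lambda}\,\Phi W_t\,(g+\vartheta\,b\cdot\partial W).$$
Substituting $\partial_i=\bar\partial_i-\omega_i\partial_t$ shows that
$$W_t\,b\cdot\partial W=c\,(W_t^2+|\nabla W|^2)+O(|\bar\partial W||\partial W|).$$
The last term is absorbed by the left side, at the cost of $C\lambda t^{-2}\mathcal E$. By (4.1), on $u<\lambda$ we have
$$2c\Phi\le\frac{\gamma_0}{t\ell(t)}+C+\frac{C\lambda}{t^2}.$$
Therefore
$$(\mathcal E^{1/2})'\le\Big(\frac{\gamma_0}{t\ell(t)}+C+\frac{C\lambda}{t^2}\Big)\mathcal E^{1/2}+\frac{C\|g\|_{t,\lambda}}{t\ell(t)} .$$
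The integrating factor from $s\ge\lambda$ to $t$ is at most $C(\ell(s)/\ell(t))^{\gamma_0}$. By (4.2),
$$\mathcal E(t)^{1/2}\le C\mu_N(t)\big(|g|_0+\ell(\varepsilon)^{-1}|w|_0\big).$$
Since $w=g+\vartheta\,b\cdot\partial W$, the claim follows for small $\varepsilon$.

*Step 3: products.* For $k\le2$,
$$\int_{t/2}^t\|Z^{\le k}(pw)\|_{s,\lambda}\,ds\le CKh(t)\mu_N(t)|w|_k .$$
In case (i) this follows from (2.6). In case (ii) it is immediate for $k\le1$ and follows from (2.7) for $k=2$. By (4.2),
$$[Z^{\le k}(pw)]\le CK\delta_*|w|_k. \tag{4.3}$$

By (2.2) and (4.2), we have $[(Z^{\le1}\Phi)f]\le C|f|_0$ for any $f$. By (2.5), on $\{t/2<s<t,\ u<\lambda\}$ and for any $\eta>0$,
$$|w|\le t^{-1}\lambda_t^{-1/2}\mu_N(t)\big(\eta|w|_2+C_{N,\eta}|w|_0\big).$$
Together with (2.2), this controls $(Z^2\Phi)w$. With the convention $|w|_{-1}=0$, we obtain for $|\alpha|=k\le2$ and any $\eta>0$
$$[Z^\alpha(\Phi w)-\Phi Z^\alpha w]+\sum_{|\alpha'|<k}[Z^{\alpha'}(\Phi w)]\le\eta|w|_k+C_{N,\eta}|w|_{k-1}. \tag{4.4}$$

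Since $h\le1/\ell$, the same estimates with $N=1$ give, for all $p,w\in X$,
$$\int_{t/2}^t\big(\|Z^{\le2}(\Phi w)\|_{s,\lambda}+\|Z^{\le2}(pw)\|_{s,\lambda}\big)ds\lesssim(1+\|p\|_X)\|w\|_X\frac{\mu(\lambda,t)}{\ell(t)}. \tag{4.5}$$
With (2.3) and (4.2), this proves the boundedness assertions.

*Step 4: conclusion.* Let $|\alpha|=k\le2$. The expression $Z^\alpha\mathcal TG-\mathcal TZ^\alpha G$ is a linear combination of terms $E\partial Z^{\alpha'}G$ with $|\alpha'|<k$. Thus
$$Z^\alpha w=g_\alpha+2\vartheta\mathcal T(\Phi Z^\alpha w),$$
where $g_\alpha-Z^\alpha g$ is estimated by (4.3) and (4.4). Step 2 gives
$$|w|_k\le C|g|_k+C(K\delta_*+\eta)|w|_k+C_{N,\eta}|w|_{k-1}.$$
Choose $N$ large, and then $\eta$ and $\varepsilon$ small, so that $C(K\delta_*+\eta)\le\frac12$. Apply the inequality for $k=0,1,2$ in turn. Since $\mu\le\mu_N\le e^N\mu$, the proposition follows. $\square$

## 5. An averaged Riccati equation

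This section uses no condition on $A$ and no derivatives of the solution.

Given $0<\eta<\frac12$ and $\omega_0\in S^2$, take a smooth $k\ge0$ compactly supported in $(1-\eta,1)^2\times\{|\omega-\omega_0|<\eta\}$. For different $\omega_0$ we use rotations of one function. Given $\lambda$, define
$$\langle F\rangle(V)=\iiint k\Big(\frac u\lambda,\frac vV,\omega\Big)F\,\frac{du}\lambda\,\frac{dv}v\,d\omega ,$$
and normalize $k$ so that $\langle1\rangle=1$.

**Lemma 5.1.** For every $K$ and $\eta$ there are $L\ge16$ and $\lambda_0>0$ with the following property. Let $T\le2$, and let $w$ be a continuous solution of (3.1) on $\{u<\varepsilon,\ 0<t<T\}$ with
$$t|w|\le K,\qquad \|w\|_{t,\varepsilon}\le Kt^{1/2}/\ell(t).$$
Put $y=rw$ and $G=2\psi y+y^2$. Then for $\lambda<\min(\lambda_0,\varepsilon)$ and $L\lambda\le V\le T/2$,
$$\Big|\langle y\rangle(V)-\nu R(\lambda,\omega_0)-\int_{L\lambda}^V\langle cG\rangle(V')\frac{dV'}{V'}\Big|\le\frac{C\eta^{1/2}}{\ell(\lambda)} .$$
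The constant $C$ does not depend on $K$ or $\eta$.

*Proof.* Put $f=\nu(f_0+f_1+\kappa(\Phi+w)^3)$. In the region $u<v/4$, including across $u=0$, the equation reads
$$\partial_u\partial_vy=c\,\partial_u(G/r)+(b^0-c)\,\partial_v(G/r)+r^{-2}(\Delta_\omega y+BG)+rf,$$
where $B$ is a fixed first-order operator on $S^2$. Test it against
$$\zeta(u,v,\omega)=\int_{u/\lambda}^\infty k(s,v/V,\omega)\,ds .$$
The left side gives $V\frac d{dV}\langle y\rangle$. The first term on the right gives $\langle cGv/r\rangle=\langle cG\rangle+\langle cGu/r\rangle$. In the other terms, move all derivatives onto $\zeta$. For $V\ge16\lambda$ we obtain
$$\begin{aligned}\Big|V\frac d{dV}\langle y\rangle-\langle cG\rangle\Big|&\le\frac{C_\eta}{V^2}\int_{V/2}^V\int_0^\lambda\!\!\int_{S^2}\big(|y|+|G|+r^3|f|\big)\,d\omega\,du\,dv\\&\le C_{\eta,K}\Big(\frac\lambda V\Big)^{1/2}\frac1{\ell(V)}.\end{aligned} \tag{5.1}$$
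The last step is Cauchy–Schwarz. The domain has measure $O(\lambda V)$, and by the hypotheses the integrand has $L^2(d\omega\,du\,dv)$ norm at most $C_KV/\ell(V)$.

We have $\ell(\lambda)/\ell(V)\le1+\log(V/\lambda)$. Hence the integral of (5.1) against $dV/V$ over $V\ge L\lambda$ is at most $C_{\eta,K}L^{-1/4}/\ell(\lambda)$.

The same computation applies to $y_0=rw_0$ up to $V=1$, with $G=0$ and $f=f_0$. By (2.4), (2.8) and (3.5), $\langle y_0\rangle(1)$ differs from $R(\lambda,\omega_0)$ by at most $C\eta^{1/2}/\ell(\lambda)$. Therefore
$$|\langle y_0\rangle(L\lambda)-R(\lambda,\omega_0)|\le\big(C\eta^{1/2}+C_\eta L^{-1/4}\big)/\ell(\lambda). \tag{5.2}$$

It remains to compare $y$ with $\nu y_0$ at $V=L\lambda$. We have
$$w-\nu w_0=E\big(b\cdot\partial H+\nu f_1+\nu\kappa(\Phi+w)^3\big),\qquad H=2\Phi w+w^2 .$$
The quantity $\langle rF\rangle(L\lambda)$ is the spacetime pairing of $F$ with $\lambda^{-3}\Theta(\cdot/\lambda)$, where $\Theta\in C_c^\infty$ depends only on $k$ and $L$. The backward solution with this source is supported in $\{u<\lambda,\ t<(L+1)\lambda\}$. By scaling, on $\Gamma$ it is $O(\lambda^{-1})$ and its gradient is $O(\lambda^{-2})$.

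The hypotheses and (2.2) give
$$\int_{u<\lambda}|H|\,dx\le \frac{C_Kt}{\ell(t)^2},\qquad\int_{u<\lambda}\big(|f_1|+|\Phi+w|^3\big)dx\le \frac{C_K}{\ell(t)^2}.$$
By duality,
$$|\langle y-\nu y_0\rangle(L\lambda)|\le C_{\eta,K,L}\,\ell(\lambda)^{-2}. \tag{5.3}$$
Combine (5.1)–(5.3), choosing first $L$ large and then $\lambda_0$ small. $\square$

We now rescale. Fix $\theta\in(0,1)$, and put $\sigma=\log(1/\lambda)$ and $V=\lambda^{1-\xi}$ for $0\le\xi\le1-\theta$. Then $V=L\lambda$ corresponds to $\xi_L=(\log L)/\sigma$. Define
$$c_0=c(\omega_0),\qquad z_0=\nu\sigma R(\lambda,\omega_0),\qquad q(\xi)=2c_0\sigma\psi(V,\omega_0),\qquad Q(\xi)=\int_0^\xi q,$$
$$z(\xi)=z_0+\sigma^2\int_{\xi_L}^\xi\langle cG\rangle\,d\xi' .$$
We have $|z_0|\le C$ and $|q|\le C_\theta$. By the definition of $J$,
$$c_0z_0\int_0^\xi e^Q=\nu J(\lambda,V,\omega_0). \tag{5.4}$$

For small $\lambda$ and $\xi_L\le\xi\le1-\theta$, Lemma 5.1 says that
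$$|z-\sigma\langle y\rangle|\le C\eta^{1/2}. \tag{5.5}$$
On the support of the average, $|c-c_0|\le C\eta$, and $|2\sigma c\psi-q|\le C_\theta\eta$ by (2.1). Consequently
$$\big|z'-qz-c_0\langle\sigma^2y^2\rangle\big|\le C_\theta\eta^{1/2}\big(1+\langle\sigma^2y^2\rangle\big). \tag{5.6}$$

## 6. Existence and nonexistence at the threshold

### Proof of Theorem 2(3)

Fix $\Lambda_1$ with $\max(\Lambda,0)<\Lambda_1<1$, and fix exponents as in Section 4.

**Claim.** There is a constant $K_0$ with the following property. For every $K_1$, if $\varepsilon$ is small enough, then every solution of (3.1) with $0\le\nu\le1$ and $\|w\|_X\le2K_1$ satisfies
$$t|w|\le K_0\,\ell(u)^{\gamma_1-1}\ell(t)^{-\gamma_1}. \tag{6.1}$$

We choose $\theta$, $\eta$, $L$ and $\varepsilon$ in this order, and treat three regions.

*The region $v\ge u^\theta$.* For small $\varepsilon$ we have $\ell(t)/\ell(u)\le2\theta$ here. By (2.9), (6.1) holds with constant $CK_1\theta^{\gamma_1-\gamma}$. Choose $\theta$ so that this is at most $1$.

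*The region $Lu\le v\le u^\theta$.* Apply Section 5 with $\lambda=u$, $\omega_0=\omega$ and $K=CK_1$. Write $C'$ for constants that may depend on $K_1$ and $\theta$, but not on $\eta$ or $L$.

By (2.8), on the support of each average the function $\sigma y$ is bounded by $C'$ and has oscillation at most $C'\eta^{1/2}$. So (5.5) and (5.6) give
$$|z|\le C',\qquad|z-\sigma y(\lambda,V,\omega_0)|+|z'-qz-c_0z^2|\le C'\eta^{1/2}.$$
The solution of $\hat z'=q\hat z+c_0\hat z^2$ with $\hat z(0)=z_0$ is, by (5.4),
$$\hat z=\frac{z_0e^Q}{1-\nu J(\lambda,V,\omega_0)} .$$
For small $\varepsilon$ and $V\le\lambda^\theta$ we have
$$J(\lambda,V,\omega_0)\le\max\{0,J(\lambda,\lambda^\theta,\omega_0)\}\le\Lambda_1 .$$
Together with (4.1), this gives $|\hat z|\le C(\ell(\lambda)/\ell(V))^{\gamma_0}$, where $C$ does not depend on $K_1$ or $\theta$.

Gronwall's inequality gives $|z-\hat z|\le C'(\eta^{1/2}+\xi_L)$. Choose $\eta$ small, then $L$ from Lemma 5.1, then $\varepsilon$ small. We obtain $\sigma|y|\le|\hat z|+1$, which implies (6.1) with a constant independent of $K_1$.

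*The region $v\le Lu$.* By (2.3), (4.5), Lemma 2.2 and (2.5),
$$t\,|w-\nu(w_0+w_1)|\le C_{K_1,L}\,\ell(u)^{-2}.$$
Also $t|w_0+w_1|\le C/\ell(u)$ by (2.4) and (2.9). For small $\varepsilon$ this gives (6.1) with a constant independent of $K_1$. The claim is proved.

By (2.4), $\|w_0+w_1\|_X\le M$ with $M$ independent of $\varepsilon$. Put $K_1=C(K_0)(M+1)$, with $C(K_0)$ from Proposition 4.1. On the ball $\|w\|_X\le2K_1$, Lemma 2.2 shows that the cubic term in (3.1) and its derivative in $w$ have norm $O(\ell(\varepsilon)^{-2})$. For small $\varepsilon$, the claim and Proposition 4.1(ii) therefore show that solutions of (3.1) satisfy
$$\|w\|_X\le2K_1\ \Longrightarrow\ \|w\|_X\le K_1. \tag{6.2}$$

Write (3.1) as $\mathcal F(\nu,w)=0$, where $\mathcal F:\mathbb R\times X\to X$ is a continuous polynomial map. On the same ball,
$$D_w\mathcal F=I-\mathcal T\big((2\Phi+2w)\,\cdot\,\big)+O(\ell(\varepsilon)^{-2}).$$
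By Proposition 4.1(i) and the method of continuity in $\vartheta$, this operator is invertible for small $\varepsilon$, with uniformly bounded inverse.

Now solve
$$\frac{dw}{d\nu}=-(D_w\mathcal F)^{-1}\partial_\nu\mathcal F,\qquad w(0)=0 .$$
The right side is bounded and Lipschitz on the ball. Since $\mathcal F(0,0)=0$, we have $\mathcal F(\nu,w(\nu))=0$ along the solution. By (6.2) the solution stays in $\|w\|_X\le K_1$, so it reaches $\nu=1$.

Then $\phi=\Phi+w(1)$ is an admissible solution on $D_{\varepsilon,1}$, and $|\phi|\lesssim1/(t\ell(t))$ by (2.2) and (2.9). $\square$

### Proof of Theorem 2(4)

Suppose that an admissible solution exists. By (3.4), Lemma 5.1 applies with $\nu=1$, some $K$ and some small $T$.

Since $\Lambda>1$, there are $\theta\in(0,1)$, $\Lambda_1>1$ and a sequence of pairs $(\lambda,\omega_0)$ with $\lambda\to0$ such that
$$c_0z_0\int_0^{1-\theta}e^Q\ge\Lambda_1. \tag{6.3}$$
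The quantities $c_0$, $z_0$ and $Q$ are uniformly bounded. So $c_0$ and $z_0$ have the same sign and are bounded away from zero. After passing to a subsequence, and replacing $(\phi,b)$ by $(-\phi,-b)$ if necessary, we may assume that both are positive.

Jensen's inequality gives $\langle\sigma^2y^2\rangle\ge(\sigma\langle y\rangle)^2$. For small $\eta$, (5.5) and (5.6) then give
$$z'\ge qz+c_0z^2-C\eta^{1/2}(1+z^2)\quad\text{on }[\xi_L,1-\theta],$$
with $C$ independent of $\eta$ and $\lambda$. Put $Y=e^{-Q}z$. Then
$$Y'\ge(c_0e^Q-C\eta^{1/2})Y^2-C\eta^{1/2},\qquad Y(\xi_L)=z_0+O(\xi_L).$$
For small $\eta$ and $\lambda$ it follows that $Y\ge z_0/2$ on the whole interval. Hence $(-1/Y)'\ge c_0e^Q-C\eta^{1/2}$. Integrating and using $Y>0$, we obtain
$$c_0z_0\int_0^{1-\theta}e^Q\le1+C\eta^{1/2}+C\xi_L .$$
Choose $\eta$ small and let $\lambda\to0$, so that $\xi_L\to0$. This contradicts (6.3). $\square$

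## 7. Proofs of Theorems 1 and 3

*Proof of Theorem 1(1).* If $\mathcal N_p(\varphi)<\infty$, then $a=o(\ell^{-p/2})$. So the case $b=0$ follows from Theorem 2(2).

For $p=2$ we have $A=0$ by (2.1), and $R=o(1/\ell)$ by (3.5) with $m=m_0$. The exponential in $J(u,u^\theta,\omega)$ is bounded for each fixed $\theta$. Hence $\Lambda=0$, and Theorem 2(3) applies. Uniqueness is Theorem 2(1). $\square$

For the examples, fix $\rho\in C_c^\infty(\frac12,2)$ with $0\le\rho\le1=\rho(1)$. For $n_0\ge2$ put
$$\lambda_n=e^{-2^n},\qquad\mathcal B(v)=\sum_{n\ge n_0}\rho(v/\lambda_n).$$
The summands have disjoint supports, and
$$\int_0^s\frac{\mathcal B(v)}{\ell(v)}\frac{dv}v\to0\quad\text{as }s\to0. \tag{7.1}$$

*Proof of Theorem 1(2).* Since $b\ne0$, we can choose $\omega$ and $\beta\in\mathbb R$ with $\beta c(\omega)>1$. Let $\psi=-\beta\mathcal B/\ell$. Then $a=O(1/\ell)$. By (7.1) and $R=-\psi$,
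$$J(\lambda_n,\lambda_n^\theta,\omega)\to\beta c(\omega)(1-\theta).$$
So $\Lambda>1$, and $\varphi$ is obstructed.

With any fixed number of derivatives in the norm, $\mathcal N_p(\varphi)^2\lesssim\sum_{n\ge n_0}2^{n(p-2)}$. For $p<2$ this tends to $0$ as $n_0\to\infty$. $\square$

*Proof of Theorem 1(3).* Take the same data with $\beta\int\rho>8$. Suppose that $\phi$ is a solution near the vertex with $t|\phi|$ bounded. Let $U$ and $G$ be $r$ times the spherical means of $\phi$ and $\phi^2$. Then
$$U^2/r\le G\lesssim1/t,\qquad\partial_u\partial_vU=\tfrac12(\partial_u+\partial_v)G .$$
Put $\mathcal W(u,v)=\int_0^u\int_u^vG(u',v')\,dv'\,du'$. Since $G$ is integrable in $(u,v)$, we have $\mathcal W\to0$ as $u\to0$.

Integrate the equation over $[0,u]\times[u,v]$. This rectangle avoids the vertex, so mollification justifies the step for continuous solutions. We get
$$U=\psi(v)-\psi(u)-\frac12\int_u^v\psi^2\frac{dv'}{v'}+\frac12(\partial_u+\partial_v)\mathcal W .$$

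Let $n$ be large and $\lambda=2\lambda_n$. For $\lambda\le r\le\lambda_{n-1}/4$ put
$$Y(r)=\frac1\lambda\int_0^\lambda U(u,u+r)\,du .$$
In this range $\psi(u+r)=0$. Hence
$$Y(r)\ge d_n+\frac{\mathcal W(\lambda,\lambda+r)}{2\lambda},\qquad d_n=2^{-n}\Big(\frac\beta2\int\rho+o(1)\Big),$$
where $d_n$ does not depend on $r$. By $G\ge U^2/r$ and Cauchy–Schwarz,
$$\mathcal W(\lambda,\lambda+r)\ge\int_\lambda^r\!\int_0^\lambda G(u,u+r')\,du\,dr'\ge\lambda\int_\lambda^rY^2\frac{dr'}{r'} .$$
So $Y(r)\ge d_n+\frac12\int_\lambda^rY^2\,dr'/r'$. Since $Y$ is finite, this forces $\frac12d_n\log(r/\lambda)\le1$.

Take $r=\lambda_{n-1}/4$, so that $\log(r/\lambda)=2^{n-1}-\log 8$. Letting $n\to\infty$ gives $\beta\int\rho\le8$, a contradiction. $\square$

*Proof of Theorem 3.* Here $c=\frac12$.

(1) Choose $0<\beta<\frac23$ with $\ell|\psi|\le\beta$ near $0$. Then $A\le\beta/2<\frac12$, and
$$\Lambda\le\frac\beta2\int_0^1\tau^{-\beta}d\tau=\frac\beta{2(1-\beta)}<1 .$$
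So $\varphi$ is solvable. For $\frac23<\beta<1$, take instead $\psi=\beta(1-2\mathcal B)/\ell$. Then $\ell|\psi|\le\beta$, and by (7.1)
$$J(\lambda_n,\lambda_n^\theta,\omega)\to\frac\beta2\int_\theta^1\tau^{-\beta}d\tau .$$
So $\Lambda\ge\beta/(2(1-\beta))>1$, and this datum is obstructed.

(2) For $\psi=\beta/\ell$ we have $A=\beta/2$. If $\beta\ge0$ then $J\le0$, and if $\beta<0$ then
$$J\le\frac{|\beta|}2\int_0^1\tau^{|\beta|}d\tau<\frac12 .$$
Theorem 2(3) therefore gives existence for every $\beta<1$.

Now let $\phi$ be an admissible solution for any $\beta$, extended by zero. By (3.2) and the jump of $\Phi$ across the cone, away from the vertex
$$P\phi-\partial_t(\phi^2)-\kappa\phi^3=\frac1v\Big(\partial_v\psi-\frac{\psi^2}{2v}\Big)\delta_0(u)=\frac{\beta(2-\beta)}{2v^2\ell(v)^2}\,\delta_0(u),$$
where $\delta_0$ is the Dirac mass. The right side is unchanged under $\beta\mapsto2-\beta$.

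Suppose that $\beta>1$, and let $\tilde\phi$ be the admissible solution with parameter $2-\beta<1$. The source terms cancel in the equation for $\phi-\tilde\phi$. The cutoff at the vertex from Section 3 then shows that (3.3) holds. The uniqueness proof used only (3.3) and the admissibility bounds, so $\phi=\tilde\phi$ near the vertex. This is impossible, because their traces on the cone differ. $\square$
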